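\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,amscd}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\cJ{{\mathcal J}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cG{{\mathcal G}}

\newtheorem{defi}{Definition}[section]
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[defi]{Example}
\newtheorem{rem}[defi]{Remark}

\begin{document}
\title{Generalized logarithmic bundles\\ and functions on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
On donne une preuve \'el\'ementaire du th\'eor\`eme de type Torelli de Vall\`es
pour les fibr\'es logarithmiques g\'en\'eralis\'es du plan : l'\'equation de la
courbe se lit sur l'isomorphisme des fibr\'es. Une clause de l'\'enonc\'e
d'origine, selon laquelle la courbe est commune aux deux ensembles de points,
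est fausse en g\'en\'eral. Nous la d\'emontrons lorsque l'un des ensembles n'est
pas sur un pinceau de telles courbes, et nous d\'emontrons le reste sans
restriction.

\begin{center}\textbf{Abstract}\end{center}
We give an elementary proof of Vall\`es' Torelli type theorem for generalized
logarithmic bundles on the plane: the equation of the curve is read off from
the isomorphism of bundles. One clause of the original statement, that the
curve is common to the two sets of points, is false in general. We prove it
when one of the sets does not lie on a pencil of such curves, and we prove the
rest without restriction.
\end{abstract}
{\small Keywords: logarithmic bundles, Schwarzenberger bundles, Torelli theorem.}

\section{Introduction}
Dolgachev and Kapranov (\cite{DK}, thm.~7.2) showed that a large enough set of
hyperplanes in general position is determined by its logarithmic bundle, unless
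this bundle is one of those constructed by Schwarzenberger \cite{S}. Vall\`es
extended both families to higher rank. On the plane, he attached bundles
$E_{r+1}(Z)$ and $E(X,\cL)$ of rank $r+2$ to a finite set $Z$ and to a sheaf
$\cL$ on a curve $X$ of degree $r+2$. His ``Torelli type'' theorem (\cite{V},
thm.~6.4) asserts that if $Z\neq Z'$ and $E_{r+1}(Z)\simeq E_{r+1}(Z')$, then
$Z$ and $Z'$ lie on one curve $X$ of degree $r+2$, and the bundle is of the
form $E(X,\cL)$. This note simplifies the proof and corrects the statement.

\smallskip

The proof in \cite{V} shows that the points of $Z$ give unstable lines
(prop.~5.3), and then determines the other unstable lines by base change to a
blow-up of the plane and adjunction (prop.~6.1). For $r=0$, later proofs on
$\P^n$ use derived categories (Faenzi, Matei and Vall\`es \cite{FMV},
section~2.1) or a Koszul spectral sequence (Lazarsfeld and Sheridan \cite{LS},
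appendix).

\smallskip

After the definitions (section \ref{reminders}), we write the Steiner
presentation of $E_{r+1}(Z)$ in terms of functions on $Z$ (section
\ref{first}). By Serre duality it is also the presentation of a bundle
$E(X,\cL)$ (section \ref{second}). The study of unstable lines is then replaced
by a single identity (section \ref{torelli}): if $b$ is a function on $Z$ with
$xb=P$ and $yb=Q$, then $yP-xQ$ vanishes on $Z$. We apply it to the image of
the characteristic function of a point of $Z'$.

\smallskip

The presentations are those of \cite{V} (prop.~3.1 and 4.1), and we reprove
them. The idea of testing $Z$ against a point of $Z'$ is also due to Vall\`es,
and the class of $b$ is an unstable line written in linear algebra (compare
\cite{LS}, lemma~1.2). For $r=0$ the determinant $yP-xQ$ occurs in \cite{FMV},
at the end of the derived computation. The simplification is that, with
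functions on $Z$, one reaches this determinant at once and for every $r$.

\smallskip

The statement of \cite{V} cannot be proved exactly as written. For every $r$
there are two sets with the same bundle and no common curve of degree $r+2$
(example \ref{grid}). The argument of \cite{V} produces a curve through $Z$,
but does not show that it contains all of $Z'$. We prove the following (theorem
\ref{main}), in which only the last sentence carries a new hypothesis.

\smallskip

{\it If $Z\neq Z'$ and $E_{r+1}(Z)\simeq E_{r+1}(Z')$, then each of the two
sets lies on a curve of degree $r+2$, and each such curve $X$ carries a rank
$1$ sheaf $\cL$ with $E_{r+1}(Z)\simeq E(X,\cL)$. Unless $Z$ lies on a pencil
of curves of degree $r+2$, the curve through $Z$ also contains $Z'$.}

\section{Reminders}
\label{reminders}
We work over $\C$ and fix an integer $r\ge 0$. Let $S_j$ be the space of forms
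of degree $j$ on $\P^{2\vee}$, so that a point of $\P^2$ is a nonzero
$x\in S_1$ up to a scalar. Let $\F\subset\P^2\times\P^{2\vee}$ be the incidence
variety, with projections $p$ to $\P^2$ and $q$ to $\P^{2\vee}$. As in
section~6 of \cite{V}, a curve is the scheme defined by any nonzero form; it
may be reducible or non-reduced. A sheaf on a curve has rank $1$ if it is
invertible outside a finite set.

\begin{defi}[\cite{V}]
A finite set $Z\subset\P^{2\vee}$, with ideal sheaf $\cJ_Z$, is in
$(r+1)$-general position if it lies on no curve of degree $r+1$ and has at most
$r+2$ points on each line. For such a set, and for a rank $1$ sheaf $\cL$ with
$h^1(\cL(-1))=0$ on a curve $X\subset\P^{2\vee}$, one puts
$$E_{r+1}(Z)=[p_*q^*\cJ_Z(r+1)]^{\vee}(-1),\qquad E(X,\cL)=p_*q^*\cL .$$
\end{defi}

Let $\cG$ be a coherent sheaf on $\P^{2\vee}$. Since $\F$ is a divisor of
bidegree $(1,1)$ which is flat over $\P^{2\vee}$, the sequence
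$$0\to O_{\P^2}(-1)\boxtimes\cG(-1)\to O_{\P^2}\boxtimes\cG\to q^*\cG\to 0$$
is exact. Its direct image on $\P^2$ is the exact sequence
\begin{multline}
\label{image}
0\to H^0(\cG(-1))\otimes O_{\P^2}(-1)\stackrel{x}{\longrightarrow}
H^0(\cG)\otimes O_{\P^2}\longrightarrow p_*q^*\cG\\
\longrightarrow H^1(\cG(-1))\otimes O_{\P^2}(-1)\stackrel{x}{\longrightarrow}
H^1(\cG)\otimes O_{\P^2},
\end{multline}
where the marked arrows are, over the point $x$, multiplication by $x$.

\section{Elementary description I}
\label{first}
Let $Z$ be in $(r+1)$-general position and put $M_j(Z)=H^1(\cJ_Z(j))$. Choose
homogeneous coordinates for each point of $Z$, so that forms restrict to
functions on $Z$. The sequence
$0\to\cJ_Z(j)\to O_{\P^{2\vee}}(j)\to O_Z(j)\to 0$ gives
$$M_j(Z)=\{\text{functions } Z\to\C\}\,/\,
\{\text{restrictions of forms of degree } j\}.$$
A linear form maps $M_j(Z)$ to $M_{j+1}(Z)$ by pointwise multiplication.

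\begin{pro}
\label{functions}
There is an exact sequence
\begin{equation}
\label{steiner}
0\to M_{r+1}(Z)^{\vee}\otimes O_{\P^2}(-1)\stackrel{{}^tx}{\longrightarrow}
M_r(Z)^{\vee}\otimes O_{\P^2}\longrightarrow E_{r+1}(Z)\to 0 .
\end{equation}
An isomorphism $E_{r+1}(Z)\simeq E_{r+1}(Z')$ induces isomorphisms
$M_j(Z')\simeq M_j(Z)$, for $j=r$ and $j=r+1$, which commute with
multiplication by linear forms.
\end{pro}

\begin{proof}
Let $x\in S_1$ be nonzero. The line $x=0$ contains at most $r+2$ points of $Z$.
By Lagrange interpolation, any function on $Z$ agrees at these points with a
form of degree $r+1$, and the difference is $x$ times a function. Hence
$x:M_r(Z)\to M_{r+1}(Z)$ is onto. Since $H^0(\cJ_Z(r+1))=0$, the sequence
(\ref{image}) for $\cG=\cJ_Z(r+1)$ is thus a short exact sequence of vector
bundles. Its dual, twisted by $O_{\P^2}(-1)$, is (\ref{steiner}).

\smallskip

Taking sections in (\ref{steiner}) gives $M_r(Z)^{\vee}=H^0(E_{r+1}(Z))$. So
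(\ref{steiner}) consists of the evaluation map of the bundle and its kernel,
and an isomorphism of bundles extends to an isomorphism of these sequences. On
the first two terms it is given by constant matrices, whose transposes are the
required isomorphisms.
\end{proof}

\section{Elementary description II}
\label{second}
Suppose now that $Z$ lies on a curve $X$ of degree $r+2$. Let $\cI\subset O_X$
be the ideal of $Z$ in $X$ and put
$$\cL_Z=\mathcal{H}om_X(\cI,O_X(-1)).$$
This sheaf has rank $1$, as it equals $O_X(-1)$ outside $Z$. If $X$ is smooth
along $Z$, it is the line bundle $O_X(Z)\otimes O_X(-1)$. We use Serre duality
on $X$ (\cite{H}, III.7.6 and III.7.11): with $\omega_X=O_X(r-1)$, there are
isomorphisms $\mathrm{Ext}^i_X(\cG,\omega_X)\simeq H^{1-i}(\cG)^{\vee}$,
functorial in the coherent sheaf $\cG$ on $X$.

\begin{pro}
\label{curve}
We have $h^1(\cL_Z(-1))=0$ and $E_{r+1}(Z)\simeq E(X,\cL_Z)$.
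\end{pro}

\begin{proof}
For $j=r$ and $j=r+1$, the first term of
$$0\to O_{\P^{2\vee}}(j-r-2)\to\cJ_Z(j)\to\cI(j)\to 0$$
has no cohomology, so $H^0(\cI(j))=0$ and $H^1(\cI(j))=M_j(Z)$. Since
$\cL_Z(r-j)=\mathcal{H}om_X(\cI(j),\omega_X)$, duality gives
\begin{gather*}
H^0(\cL_Z)=M_r(Z)^{\vee},\qquad H^0(\cL_Z(-1))=M_{r+1}(Z)^{\vee},\\
H^1(\cL_Z(-1))\subset\mathrm{Ext}^1_X(\cI(r+1),\omega_X)
=H^0(\cI(r+1))^{\vee}=0 .
\end{gather*}
By functoriality, $x:H^0(\cL_Z(-1))\to H^0(\cL_Z)$ is the transpose of
$x:M_r(Z)\to M_{r+1}(Z)$. So (\ref{image}) for $\cG=\cL_Z$ presents
$E(X,\cL_Z)$ by the same matrix as (\ref{steiner}).
\end{proof}

\begin{rem}
The sheaf used in \cite{V} is $\cI(r+1)$. It gives $E_{r+1}(Z)^{\vee}(-1)$
rather than $E_{r+1}(Z)$, which is why we dualize.
\end{rem}

\section{The ``Torelli type'' theorem}
\label{torelli}

\begin{thm}
\label{main}
Let $Z,Z'\subset\P^{2\vee}$ be finite sets of the same cardinality, in
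$(r+1)$-general position, with $E_{r+1}(Z)\simeq E_{r+1}(Z')$. Then either
$Z=Z'$, or the following three assertions hold.\\
1) Every point of either set lies on a curve of degree $r+2$ containing the
other set.\\
2) Every curve $X$ of degree $r+2$ containing $Z$ or $Z'$ carries a sheaf $\cL$
of rank $1$ such that $E_{r+1}(Z)\simeq E(X,\cL)$.\\
3) If $h^0(\cJ_Z(r+2))\le 1$, then $Z$ and $Z'$ lie on the same curve of degree
$r+2$.
\end{thm}

\begin{proof}
Suppose $Z\neq Z'$, so that $Z'\setminus Z$ is not empty. Let $w$ be any of its
points, and let $x,y$ be independent linear forms vanishing at $w$.

\smallskip

Let $\delta$ be the function on $Z'$ equal to $1$ at $w$ and to $0$ elsewhere.
Then $x\delta=y\delta=0$. The class of $\delta$ in $M_r(Z')$ is not zero: if
$\delta$ were the restriction of a form $D$ of degree $r$, then $Z'$ would lie
on the curve $xD=0$, of degree $r+1$.

\smallskip

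By proposition \ref{functions}, $M_r(Z)$ also contains a nonzero class killed
by $x$ and $y$. Represent it by a function $b$ on $Z$. There are then
$P,Q\in S_{r+1}$ with $xb=P$ and $yb=Q$ on $Z$, and the form
$$f=yP-xQ\in S_{r+2}$$
vanishes on $Z$ and at $w$. If $f$ were zero, we would have $P=xR$ and $Q=yR$
for some $R\in S_r$. As $x$ and $y$ have no common zero on $Z$, this would give
$b=R$ on $Z$, and the class of $b$ would be zero. So $f=0$ is a curve of degree
$r+2$ containing $Z$ and $w$.

\smallskip

This curve also contains the points of $Z\cap Z'$, so 1) follows by symmetry.
Assertion 2) is proposition \ref{curve}. Under the hypothesis of 3), only one
curve of degree $r+2$ contains $Z$, and by 1) it contains every point of $Z'$.
\end{proof}

\begin{rem}
By B\'ezout's theorem, the hypothesis of 3) holds when $Z$ consists of more
than $(r+2)^2$ points of an integral curve of degree $r+2$. For $r=0$ it means
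exactly that $|Z|\ge 5$. In the language of \cite{V} (see prop.~6.1), it says
that not every line is unstable for $E_{r+1}(Z)$.
\end{rem}

The next example shows that, for every $r$, the bound $1$ in assertion 3)
cannot be replaced by $2$. It rests on the fact that $E(X,O_X(r+1))$ does not
depend on $X$, noticed in \cite{V} (prop.~5.9) for cubics and in the
introduction of \cite{LS} for smooth hypersurfaces.

\begin{exa}
\label{grid}
Put $d=r+2$. In an affine chart with coordinates $(u,v)$, consider the grids
$$Z=\{0,\dots,d-1\}^2,\qquad Z'=\{1,\dots,d\}^2 .$$
A line contains at most $d$ points of a grid, and a curve of degree $d-1$
through a grid would contain its $d$ vertical lines. So both sets are in
$(r+1)$-general position.

\smallskip

Each grid is the transverse intersection of the union $X$ of its vertical lines
with the union of its horizontal lines. Thus $\cI\simeq O_X(-d)$. It follows
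that $h^0(\cJ_Z(d))=2$, and that the sheaf of proposition \ref{curve} is
$O_X(r+1)$. As $H^0(O_X(j))=S_j$ for $j<d$, the bundles $E_{r+1}(Z)$ and
$E_{r+1}(Z')$ are both isomorphic to the cokernel of
$$S_r\otimes O_{\P^2}(-1)\stackrel{x}{\longrightarrow}S_{r+1}\otimes O_{\P^2}.$$

However, each of the lines $u=v$, $u=i$ and $v=i$, for $1\le i\le d-1$,
contains $d+1$ points of $Z\cup Z'$. A curve of degree $d$ through $Z\cup Z'$
would contain these $2d-1>d$ lines, so there is no such curve.
\end{exa}

\begin{rem}
The abstract of \cite{V} also announces a converse, which is not part of its
theorem. Lying on a common curve is not enough for this. If $X$ is the only
curve of degree $r+2$ through $Z$, and also the only one through $Z'$, then
$$E_{r+1}(Z)\simeq E_{r+1}(Z')\iff\cL_Z\simeq\cL_{Z'} .$$
The implication from right to left is proposition \ref{curve}. For the other,
recall that if a coherent sheaf $\cG$ on projective space has $H^i(\cG(-i))=0$
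for all $i>0$, then $\bigoplus_{j\ge0}H^0(\cG(j))$ is generated in degree $0$
with linear relations (\cite{E}, chap.~4). This applies to $\cG=\cL_Z(-1)$,
because $H^1(\cL_Z(-2))\subset H^0(\cI(r+2))^{\vee}=0$. So $\cL_Z$ is
determined by the map $S_1\otimes H^0(\cL_Z(-1))\to H^0(\cL_Z)$, that is by
(\ref{steiner}), and hence by the bundle. The same holds for $\cL_{Z'}$. For
instance, when $r=1$, two sets of ten points on a smooth cubic give the same
bundle exactly when they are linearly equivalent.
\end{rem}

\begin{thebibliography}{FMV}
\bibitem[DK]{DK} I.~Dolgachev, M.~Kapranov, \emph{Arrangements of hyperplanes
and vector bundles on $\P^n$}, Duke Math. J. 71 (1993), 633--664.
\bibitem[E]{E} D.~Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in
Math. 229, Springer, 2005.
\bibitem[FMV]{FMV} D.~Faenzi, D.~Matei, J.~Vall\`es, \emph{Hyperplane
arrangements of Torelli type}, Compositio Math. 149 (2013), 309--332;
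arXiv:1011.4611.
\bibitem[H]{H} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in
Math. 52, Springer, 1977.
\bibitem[LS]{LS} R.~Lazarsfeld, J.~Sheridan, \emph{Torelli theorems for some
Steiner bundles}, Math. Z. 306 (2024), article 19; arXiv:2208.13824.
\bibitem[S]{S} R.~L.~E.~Schwarzenberger, \emph{Vector bundles on the projective
plane}, Proc. London Math. Soc. (3) 11 (1961), 623--640.
\bibitem[V]{V} J.~Vall\`es, \emph{Fibr\'es de Schwarzenberger et fibr\'es
logarithmiques g\'en\'eralis\'es}, arXiv:0810.1603. Statements and numbering
refer to this version.
\end{thebibliography}
\end{document}
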